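\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
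\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Grav}{\mathsf{Grav}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ash}{\textnormal{\textexclamdown}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{Curved Koszul duality of algebras over arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curved Koszul duality for algebras with quadratic-linear-constant relations is known over unital versions of binary quadratic operads. We extend it to all operads. The cobar construction of the Koszul dual is a filtered resolution if and only if the quadratic reduction is Koszul and a Jacobi condition holds, and the algebra then satisfies a Poincar\'e--Birkhoff--Witt theorem. If the filtration is forgotten, the Koszul hypothesis is no longer necessary. We give a counterexample and determine the exact condition. As an application, we resolve the algebra of polynomial polyvector fields as a unital Batalin--Vilkovisky algebra.
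\end{abstract}

\tableofcontents

\section{Introduction}

Koszul duality, which goes back to Priddy~\cite{Priddy}, builds a small resolution of an associative algebra out of a quadratic presentation. When the relations also have linear and constant terms, the dual object acquires a predifferential and a curvature. This was discovered by Positselski~\cite{Pos}. It comes with a Poincar\'e--Birkhoff--Witt (PBW) theorem, due to Polishchuk--Positselski~\cite{Pos,PP} and Braverman--Gaitsgory~\cite{BG}.

The quadratic theory was carried over to operads by Ginzburg--Kapranov~\cite{GK} and Getzler--Jones~\cite{GJ}. Linear terms were added by G\'alvez-Carrillo--Tonks--Vallette~\cite{GCTV} and constant terms by Hirsh--Mill\`es~\cite{HM}. In another direction, Mill\`es~\cite{Milles} treated algebras with homogeneous relations over a quadratic operad (see also Berglund~\cite{Berglund}).

The two directions were joined by Idrissi~\cite{Idrissi}. Let $u\QQ$ be a unital version of a binary quadratic operad $\QQ$ over a field of characteristic zero. Let $A$ be a $u\QQ$-algebra with a maximal space of quadratic-linear-constant (QLC) relations. Idrissi defines a curved coalgebra $A^\ash$ and proves that its cobar construction is a cofibrant resolution of $A$ whenever the quadratic reduction $qA$ is Koszul. The associative and commutative cases were studied further by Zhang~\cite{Zhang}. As far as we know, Idrissi's theorem is the most general of its kind. It excludes generators of arity other than two, as well as operads with inhomogeneous relations such as the Batalin--Vilkovisky operad. It is pointed out in \cite[Section~2.2]{Idrissi} that a key lemma is not known to extend beyond the binary case.

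We remove all of these restrictions. We work with filtered operads (Definition~\ref{def:filtered}). Over a field of characteristic zero, every nonzero operad becomes one as soon as generators are chosen. The generators may have any arity, and the operad need not be quadratic or Koszul. A relation in an algebra is called QLC if each of its terms involves at most one generating operation.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\PP$ be a filtered operad over a commutative ring and let $A=\PP(V)/(S)$ be an algebra with QLC relations. The canonical morphism $f\colon\Omega A^\ash\to A$ is a filtered quasi-isomorphism if and only if $qA$ is Koszul and $S$ satisfies the Jacobi condition \eqref{eq:J}.

In this case $A^\ash$ has the same underlying coalgebra as $qA^\ash$, and $qA\to\gr A$ is an isomorphism. Over a field, $\Omega A^\ash$ is a cofibrant resolution of $A$.
\end{introthm}

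This contains the theorem of \cite{Idrissi} (Corollary~\ref{cor:unital}). The maximality assumption made there concerns the whole ideal $(S)$. The Jacobi condition only concerns composites of two operations, and for finite presentations it is a finite computation. We also extend Positselski's equivalence between Koszul QLC algebras and Koszul curved coalgebras to every filtered operad (Corollary~\ref{cor:duality}).

One would like to drop the word ``filtered'' from Theorem~\ref{thm:A}, which would give a converse to Idrissi's theorem. This is impossible, even for associative algebras and even when the PBW property is assumed.

\begin{introthm}[Theorem~\ref{thm:counter}]\label{thm:B}
In characteristic zero, the free associative algebra $A$ on six generators has a maximal QLC presentation such that $f$ is a quasi-isomorphism and $qA\cong\gr A$, but $qA$ is not Koszul.
\end{introthm}

The reason is a cancellation between non-linear syzygies, and this is the only way in which the converse can fail.

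\begin{introthm}[Theorem~\ref{thm:criterion}]\label{thm:C}
Let $A$ be any algebra with QLC relations in characteristic zero, with enveloping algebra $\U$. Let $N$ be a space of generators completing $\gr\Omega A^\ash$ to a resolution of $\gr A$. Then $\Omega A^\ash$ extends to a cofibrant resolution of $A$ generated by $A^\ash\oplus N$, and $f$ is a quasi-isomorphism if and only if the resulting complex $\U\otimes N$ is acyclic.
\end{introthm}

In earlier work, $A^\ash$ is obtained by extending the linear part of the relations to a coderivation of $qA^\ash$. For a general operad the predifferential is not a coderivation (Section~\ref{sec:gravity}). We instead construct $A^\ash$ inductively, as the space of all syzygies involving at most one operation. This is an inhomogeneous version of the linear strand of a resolution, a familiar notion in commutative algebra~\cite{Eisenbud}. The main step, Proposition~\ref{prop:key}, shows that this space has the expected size. The filtration argument that follows it is the usual one, as in \cite{GCTV,HM,Idrissi}.

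\paragraph{Outline}
Section~\ref{sec:background} fixes conventions and introduces filtered operads. In Section~\ref{sec:curved}, we define curved coalgebras and the linear strand, and we compare them with the existing notions. Section~\ref{sec:koszul} contains the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:beyond} those of Theorems~\ref{thm:B} and~\ref{thm:C}. In Section~\ref{sec:applications}, we apply the theory to the gravity and Batalin--Vilkovisky operads.

\section{Conventions and background}\label{sec:background}

Unless stated otherwise, $\kk$ is a commutative ring. Modules are $\mathbb Z$-graded, with the Koszul sign rule, and $\Sigma$ is the suspension. Operads are symmetric and have zero differential. Our reference for them is \cite{LV}. We write $\II$ for the unit operad and $\mathsf M(X)=\bigoplus_{r\ge0}\mathsf M(r)\otimes_{\Sigma_r}X^{\otimes r}$ for a symmetric sequence $\mathsf M$. A map $\delta\colon X\to\PP(X)$ of degree $-1$ extends to a unique derivation $d$ of the free algebra $\PP(X)$. As $d^2$ is a derivation, it vanishes if and only if $d\delta=0$.

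Our resolutions carry a second, non-negative grading, the \emph{syzygy degree}. It is written as a subscript, adds up in tensor products, and does not affect signs. The operad and the algebra to be resolved have syzygy degree zero. Differentials lower both degrees by one, and $H_n$ always refers to the syzygy degree.

\subsection{Filtered operads}

\begin{definition}\label{def:filtered}
A \emph{filtered operad} is an operad $\PP$ with an exhaustive filtration by symmetric subsequences $0=F_{-1}\PP\subset F_0\PP\subset F_1\PP\subset\cdots$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $F_p\PP\circ_iF_q\PP\subset F_{p+q}\PP$;
\item $F_0\PP=K\oplus\II$ for a submodule $K\subset\PP(0)$, whose elements are called constants;
\item the map $(F_p\PP)(X)\to\PP(X)$ is injective for every $p$ and every module $X$.
\end{enumerate}
We write $\GG=\bigoplus_p\GG^{(p)}$ for the associated graded operad, and $E=\GG^{(1)}$.
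\end{definition}

Thus the free algebra is filtered, with
\[
F_0\PP(X)=K\oplus X,\qquad F_p\PP(X)/F_{p-1}\PP(X)=\GG^{(p)}(X).
\]
The operad $\GG$ is itself a filtered operad, with $F_p\GG=\bigoplus_{j\le p}\GG^{(j)}$.

Condition (iii) holds if the filtration splits equivariantly, so it is automatic over a field of characteristic zero. In general it is equivalent to the bijectivity of $\GG(X)\to\gr\PP(X)$. This is the PBW property for free algebras, so Theorem~\ref{thm:A} cannot hold without it.

\begin{example}\label{exa:generators}
Let $\PP$ be a nonzero operad over a field of characteristic zero, generated by a subspace $K\subset\PP(0)$ and a symmetric subsequence $E'$. Let $F_p\PP$ be spanned by the composites involving at most $p$ elements of $E'$. Then $\PP$ is a filtered operad.
\end{example}

\begin{example}\label{exa:unital}
Let $\QQ=\Free(E)/(R)$ be a quadratic operad with $E(0)=0$, graded by the number of generators. By a \emph{unital version} of $\QQ$ we mean an operad $u\QQ=\kk u\oplus\QQ$, with $u$ of arity and degree zero, which contains $\QQ$ as a suboperad and satisfies $E\circ_iu\subset\kk u\oplus\II\oplus E$. It is a filtered operad with $F_p(u\QQ)=\kk u\oplus\bigoplus_{j\le p}\QQ^{(j)}$, and $\GG(X)=\kk u\oplus\QQ(X)$. The operads of \cite{Idrissi} are of this form, with $E$ binary.
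\end{example}

\subsection{Filtered complexes}

A morphism of filtered complexes is a \emph{filtered quasi-isomorphism} if it is a quasi-isomorphism on each step of the filtration. Our filtrations are exhaustive and start with $W_{-1}=0$. A filtered quasi-isomorphism is therefore a quasi-isomorphism. By the five lemma, it is the same thing as a filtered morphism that induces a quasi-isomorphism of associated graded complexes.

\begin{lemma}\label{lem:filtered}
Let $(M,W)$ be such a filtered complex, and suppose that $H_n(\gr M)=0$ for some $n$. Then $H_n(W_wM)=0$ and $H_{n-1}(W_{w-1}M)\to H_{n-1}(W_wM)$ is injective, for all $w$.
\end{lemma}

\begin{proof}
Use the long exact sequence of $W_{w-1}M\to W_wM\to\gr_wM$ and induction on $w$.
\end{proof}

\section{Curved coalgebras and the linear strand}\label{sec:curved}

We fix a filtered operad $\PP$, with $K$, $\GG$ and $E$ as in Definition~\ref{def:filtered}.

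\subsection{Curved coalgebras and the cobar construction}

\begin{definition}
A \emph{curved coalgebra} over $\PP$ is a module $X=\bigoplus_{n\ge0}X_n$ together with maps $\delta\colon X_n\to F_1\PP(X)_{n-1}$ of degree $-1$, whose extension to a derivation $d$ squares to zero. Its \emph{cobar construction} is $\Omega X=(\PP(X),d)$.

A \emph{morphism} $Y\to X$ is a morphism of dg-algebras $\Omega Y\to\Omega X$ that preserves the syzygy degree and sends $Y$ into $K\oplus X$. It then preserves the filtration $F$.
\end{definition}

We have $d(F_p\PP(X))\subset F_{p+1}\PP(X)$. The induced map $\bar d\colon\GG^{(p)}(X)\to\GG^{(p+1)}(X)$ is the derivation extending
\[
\bar\delta\colon X\xrightarrow{\ \delta\ }F_1\PP(X)\longrightarrow E(X).
\]
Hence $\gr X=(X,\bar\delta)$ is a curved coalgebra over $\GG$, which we call the \emph{underlying coalgebra} of $X$. It is \emph{homogeneous}, in the sense that its structure map takes values in $E(X)$. The \emph{weight filtration}
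\begin{equation}\label{eq:weight}
W_w(\Omega X)_n=F_{w-n}\PP(X)_n
\end{equation}
is preserved by $d$, and $\gr^W\Omega X=\Omega(\gr X)$. We say that $X$ is \emph{Koszul} if $H_n(\Omega\gr X)=0$ for all $n>0$.

Let us relate this definition to the usual axioms, in characteristic zero. Choose splittings $F_1\PP=K\oplus\II\oplus E$ and $F_2\PP=F_1\PP\oplus\GG^{(2)}$. Then $\delta$ is the sum of a \emph{curvature} $\delta_0\colon X\to K$, a \emph{predifferential} $\delta_1\colon X\to X$ and a \emph{coproduct} $\delta_2\colon X\to E(X)$. Let $d_0,d_1,d_2$ be the corresponding derivations, and decompose
\[
(d_0+d_2)\delta_2=\rho_K+\rho_\II+\rho_E+\rho_2\colon X\longrightarrow K\oplus X\oplus E(X)\oplus\GG^{(2)}(X).
\]
The equation $d\delta=0$ is equivalent to
\begin{equation}\label{eq:axioms}
\rho_2=0,\qquad \delta_2\delta_1+d_1\delta_2=-\rho_E,\qquad \delta_1^2=-\rho_\II,\qquad \delta_0\delta_1=-\rho_K .
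\end{equation}
If $\GG$ is quadratic and $K=0$, the first equation says that $X$ is a coalgebra over $\GG^\ash$. The reader may compare the other equations with the coalgebras over curved cooperads of \cite{HM,LeGrignou}.

For a unital version of a binary operad $\QQ$, we have $\rho_E=\rho_K=0$ and $\rho_\II=d_0\delta_2$ for arity reasons. So $X$ is a $\QQ^\ash$-coalgebra, $\delta_1$ is a coderivation, its square is prescribed by the curvature, and $\delta_0\delta_1=0$. These are the axioms of \cite{Idrissi}, where the coalgebra is our $\Sigma X$.

\subsection{The linear strand}

\begin{definition}\label{def:strand}
Let $V$ be a module and $S\subset F_1\PP(V)$ a submodule. The \emph{linear strand} $X=\Lin(V,S)$ is defined inductively by $X_0=V$, $X_1=\Sigma S$ and
\[
X_{n+1}=\Sigma\,\{z\in F_1\PP(X_{\le n})_n\mid dz=0\}\qquad(n\ge1),
\]
with $\delta(\Sigma z)=z$ in all positive syzygy degrees.
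\end{definition}

Since $\PP(X)_n=\PP(X_{\le n})_n$, we have $d\delta=0$, and $X$ is a curved coalgebra. By construction, $\delta$ is injective on $X_n$ for $n\ge1$. The image of $d\colon\PP(X)_1\to\PP(V)$ is the ideal $(S)$, so $H_0(\Omega X)=\PP(V)/(S)$.

\begin{proposition}\label{prop:universal}
Let $Y$ be a curved coalgebra. Restriction to $Y_0$ is a bijection from the morphisms $Y\to\Lin(V,S)$ to the maps $\phi\colon Y_0\to K\oplus V$ of degree zero whose extension $\PP(Y_0)\to\PP(V)$ sends $\delta Y_1$ into $S$.
\end{proposition}

\begin{proof}
For $y\in Y_{n+1}$, compatibility with the differentials forces $\phi(y)=\Sigma\phi(\delta y)$. This belongs to $X_{n+1}$ by assumption if $n=0$. If $n\ge1$, it does so because $\phi(\delta y)$ is a cycle in $F_1\PP(X)_n$, by induction.
\end{proof}

\subsection{The homogeneous case}

Let $S\subset E(V)$ and let $X$ be the linear strand of $(V,S)$ over $\GG$. Suppose that $X_{\le n}$ is homogeneous, with $n\ge1$. Then $\bar d$ sends the two summands of $F_1\GG(X)_n=X_n\oplus E(X)_n$ to $E(X)$ and $\GG^{(2)}(X)$ respectively, and it is injective on the first. By induction, $X$ is homogeneous and
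\begin{equation}\label{eq:homogeneous}
X_{n+1}=\Sigma\ker\bigl(\bar d\colon E(X)_n\to\GG^{(2)}(X)_{n-1}\bigr)\qquad(n\ge1).
\end{equation}
This recursion and Proposition~\ref{prop:universal} show that a homogeneous coalgebra $Y$ is canonically isomorphic to $\Lin(Y_0,\bar\delta Y_1)$ as soon as it satisfies:
\begin{itemize}
\item[$(*)$] $\bar\delta$ is injective on $Y_1$, and maps $Y_{n+1}$ bijectively onto the cycles of $E(Y)_n$ for all $n\ge1$.
\end{itemize}

\begin{lemma}\label{lem:recognition}
A homogeneous Koszul coalgebra $Y$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Every cycle of positive syzygy degree is a boundary, and $\bar d$ sends $\GG^{(p)}(Y)$ to $\GG^{(p+1)}(Y)$. So a cycle in $Y_n$ is zero, and a cycle in $E(Y)_n$ is the boundary of an element of $\GG^{(0)}(Y)_{n+1}=Y_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:milles}
Let $\QQ=\Free(E)/(R)$ be a quadratic operad over a field of characteristic zero, with $E(0)=0$, and let $S\subset E(V)$. The Koszul dual coalgebra $C=\QQ^\ash(V,\Sigma S)$ of \cite{Milles}, with its cobar differential, is isomorphic to the linear strand of $(V,S)$ over $\QQ$.
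\end{lemma}

\begin{proof}
Let $T$ be spanned by the trees with vertices labelled by $\Sigma E$ and leaves labelled by $V$, graded by the number of vertices. The subspace $C\subset T$ is cut out by two conditions. Subtrees with two vertices must satisfy the corelations $\Sigma^2R$, and vertices all of whose inputs are leaves must satisfy the corelations $\Sigma S$. In particular $C_0=V$ and $C_1=\Sigma S$.

Cutting the tree at the root vertex gives an isomorphism $T_{n+1}\cong\Sigma E(T)_n$, which restricts to the cobar differential on $C$. Let $n\ge1$. The conditions that do not involve the root say that an element lies in $\Sigma E(C)_n$. Those that involve the root say that its image in $\Free(E)^{(2)}(C)$ lies in $R(C)$, that is, vanishes in $\QQ^{(2)}(C)$. Hence $C$ satisfies $(*)$.
\end{proof}

\section{Koszul duality of algebras with QLC relations}\label{sec:koszul}

\subsection{Presentations}

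\begin{definition}
An \emph{algebra with QLC relations} is a $\PP$-algebra with a presentation $A=\PP(V)/(S)$, where $S\subset F_1\PP(V)$ and $S\cap(K\oplus V)=0$. Let $qS\cong S$ be the image of $S$ in $E(V)$. The \emph{quadratic reduction} of $A$ is the $\GG$-algebra $qA=\GG(V)/(qS)$.
\end{definition}

Let $F_pA$ be the image of $F_p\PP(V)$. There is a canonical surjection $qA\to\gr A$, and we say that the \emph{PBW property} holds if it is bijective. The presentation is \emph{maximal} if $(S)\cap F_1\PP(V)=S$.

Let $(S)_1\subset F_2\PP(V)$ be spanned by the elements $\mu(s,v_2,\dots,v_r)$ with $r\ge1$, $\mu\in F_1\PP(r)$, $s\in S$ and $v_i\in V$. Equivalently, $(S)_1=d\bigl(F_1\PP(V\oplus\Sigma S)_1\bigr)$. The \emph{Jacobi condition} is
\begin{equation}\label{eq:J}
(S)_1\cap F_1\PP(V)=S.\tag{J}
\end{equation}
For unital associative algebras it reads $(S+VS+SV)\cap(\kk\oplus V\oplus V^{\otimes2})=S$, which is the condition of \cite{BG,PP}.

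\begin{lemma}\label{lem:easy}
The PBW property implies maximality, and maximality implies \eqref{eq:J}.
\end{lemma}

\begin{proof}
The second implication is clear. For the first, note that the ideal $(qS)$ meets $\GG^{(0)}(V)$ in $0$ and $E(V)$ in $qS$. Let $r\in(S)\cap F_1\PP(V)$. The class of $r$ in $E(V)$ vanishes in $\gr_1A$, so it lies in $qS$. Thus $r-s\in K\oplus V$ for some $s\in S$. Since $K\oplus V$ injects into $\gr_0A\subset A$, we get $r=s$.
\end{proof}

\subsection{Koszul dual coalgebra}

\begin{definition}
The \emph{Koszul dual} of $A$ is the curved coalgebra $A^\ash=\Lin(V,S)$. We write $f\colon\Omega A^\ash\to A$ for the projection onto $H_0$. Similarly, $qA^\ash$ is the linear strand of $(V,qS)$ over $\GG$. We say that $qA$ is \emph{Koszul} if $\Omega(qA^\ash)\to qA$ is a quasi-isomorphism.
\end{definition}

The morphism $f$ is filtered, for the weight filtration \eqref{eq:weight} on its source and the filtration $F$ on its target. By Proposition~\ref{prop:universal}, the identity of $V$ extends to a unique morphism
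\[
\sigma\colon\gr A^\ash\longrightarrow qA^\ash .
\]
It sends a syzygy to its leading term. The next result does not assume that $qA$ is Koszul.

\begin{proposition}\label{prop:key}
The morphism $\sigma$ is an isomorphism if and only if it is surjective in syzygy degree two, if and only if \eqref{eq:J} holds.
\end{proposition}

\begin{proof}
Write $X=A^\ash$. The map $\sigma$ is bijective in degrees $0$ and $1$, because $S\cong qS$. Suppose that it is bijective in degrees $\le n$, with $n\ge1$, and use it to identify $X_{\le n}$ with $qA^\ash_{\le n}$. As $K$ has syzygy degree zero, there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow X_n\longrightarrow F_1\PP(X)_n\longrightarrow E(X)_n\longrightarrow0 .
\end{equation}
By \eqref{eq:homogeneous}, $\sigma_{n+1}$ is the induced map from the $d$-cycles of the middle term to the $\bar d$-cycles of the right-hand term. It is injective because $d$ is injective on $X_n$.

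Assume \eqref{eq:J}. Let $\bar z\in E(X)_n$ be a $\bar d$-cycle and lift it to $z\in F_1\PP(X)_n$. The element $dz\in F_2\PP(X)_{n-1}$ has class $\bar d\bar z=0$ in $\GG^{(2)}(X)$, so it lies in $F_1\PP(X)_{n-1}$. We claim that $dz=dy$ for some $y\in X_n$. If $n=1$, this is \eqref{eq:J}. If $n\ge2$, it holds by the definition of $X_n$, since $dz$ is a cycle in $F_1\PP(X)_{n-1}$. Then $z-y$ is a cycle that lifts $\bar z$. So $\sigma_{n+1}$ is surjective, and $\sigma$ is an isomorphism by induction.

Conversely, suppose that $\sigma_2$ is surjective. Let $z\in F_1\PP(X)_1$ be such that $dz\in F_1\PP(V)$. Its class in $E(X)_1$ is a $\bar d$-cycle, hence is also the class of a $d$-cycle $z'$. By \eqref{eq:ses} we have $z-z'\in X_1$, and so $dz=d(z-z')\in S$.
\end{proof}

\subsection{Main theorem}

A dg-algebra is \emph{cofibrant} if it has the left lifting property with respect to surjective quasi-isomorphisms.

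\begin{theorem}\label{thm:main}
Let $\PP$ be a filtered operad over a commutative ring, and let $A$ be a $\PP$-algebra with QLC relations. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $qA$ is Koszul and \eqref{eq:J} holds;
\item $qA$ is Koszul and the presentation is maximal;
\item $qA$ is Koszul and the PBW property holds;
\item $f\colon\Omega A^\ash\to A$ is a filtered quasi-isomorphism.
\end{enumerate}
When they hold, $\sigma\colon\gr A^\ash\to qA^\ash$ is an isomorphism. If moreover each $qA^\ash_n$ is a projective $\kk$-module, then $f$ is a cofibrant resolution.
\end{theorem}

\begin{proof}
Write $\Omega=\Omega A^\ash$. Lemma~\ref{lem:easy} gives (c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a). By Proposition~\ref{prop:key}, $\gr^W\Omega\cong\Omega(qA^\ash)$. The homology of this complex is $qA$, in syzygy degree zero. By Lemma~\ref{lem:filtered}, $H_n(W_w\Omega)=0$ for $n>0$, and we have exact sequences
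\[
0\longrightarrow H_0(W_{w-1}\Omega)\longrightarrow H_0(W_w\Omega)\longrightarrow qA^{(w)}\longrightarrow0 .
\]
The colimit of the modules $H_0(W_w\Omega)$ is $H_0(\Omega)=A$. Hence $H_0(W_w\Omega)$ injects into $A$, with image $F_wA$. This proves (d), and the exact sequences then give (c).

Assume (d). The complex $W_1\Omega$ is $\Sigma S\to F_1\PP(V)$. So $F_1\PP(V)/S\to F_1A$ is bijective, and the presentation is maximal. In particular \eqref{eq:J} holds, and $\Omega(qA^\ash)\cong\gr^W\Omega$ by Proposition~\ref{prop:key}. This complex is quasi-isomorphic to $\gr A$, so it has no homology in positive syzygy degree. This proves (b).

It remains to check cofibrancy. Put $X=A^\ash$. Let $p\colon B\to B'$ be a surjective quasi-isomorphism and $g\colon\Omega\to B'$ a morphism. Suppose that a lift $h$ of $g$ has been defined on the dg-subalgebra $\PP(X_{<n})$. The map $x\mapsto(g(x),h(\delta x))$ sends $X_n$ into
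\[
\{(b',z)\in B'\times B\mid dz=0,\ db'=p(z)\}.
\]
Since $p$ is surjective with acyclic kernel, $(p,d)$ maps $B$ onto this module. As $X_n\cong qA^\ash_n$ is projective, $h$ extends to $X_n$.
\end{proof}

We call $A$ \emph{Koszul} if it satisfies the conditions of the theorem. A morphism between two such algebras is an algebra morphism that sends $F_0A$ into $F_0A'$. For associative algebras, the following statement is due to Positselski~\cite{Pos}.

\begin{corollary}\label{cor:duality}
The functor $A\mapsto A^\ash$ is an equivalence from Koszul algebras with QLC relations to Koszul curved coalgebras. An inverse sends $Y$ to $\PP(Y_0)/(\delta Y_1)$.
\end{corollary}

\begin{proof}
If $A$ is Koszul, then so is $A^\ash$, because $\sigma$ is an isomorphism. By Proposition~\ref{prop:universal}, morphisms $A^\ash\to A'^\ash$ correspond to maps $V\to K\oplus V'=F_0A'$ whose extension sends $S$ into $S'$. The image of $S$ lies in $F_1\PP(V')$ in any case. By maximality, the condition therefore says that the extension descends to $A\to A'$. So the functor is fully faithful.

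Let $Y$ be a Koszul curved coalgebra, and put $V=Y_0$ and $S=\delta Y_1$. By Lemma~\ref{lem:recognition}, $\bar\delta$ is injective on $Y_1$, so $A=\PP(V)/(S)$ has QLC relations. Let $\phi\colon Y\to A^\ash$ extend the identity of $V$. By the same lemma, $\sigma\circ\gr\phi\colon\gr Y\to qA^\ash$ is an isomorphism. Hence $qA$ is Koszul and $\sigma$ is surjective. By Proposition~\ref{prop:key}, \eqref{eq:J} holds and $\sigma$ is bijective. Thus $A$ is Koszul and $\phi$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:unital}
Let $u\QQ$ be a unital version of a quadratic operad with generators of arbitrary positive arities, over a field of characteristic zero. Let $A=u\QQ(V)/(S)$ have QLC relations satisfying \eqref{eq:J}. Suppose that $\QQ(V)/(qS)$ is Koszul in the sense of \cite{Milles}, that is, resolved by the cobar construction of $C=\QQ^\ash(V,\Sigma qS)$.

Then $A^\ash$ has underlying coalgebra $C$, the morphism $f$ is a cofibrant resolution, and $\gr A\cong\kk u\oplus\QQ(V)/(qS)$. In the setting of \cite{Idrissi}, $f$ is isomorphic to the resolution constructed there.
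\end{corollary}

\begin{proof}
For a homogeneous coalgebra $Y$, the differential $\bar d$ preserves the decomposition $\GG(Y)=\kk u\oplus\QQ(Y)$. By \eqref{eq:homogeneous} and Lemma~\ref{lem:milles}, $qA^\ash\cong C$, and $\Omega(qA^\ash)$ is the direct sum of $\kk u$ and the cobar construction of $C$ over $\QQ$. So Theorem~\ref{thm:main} applies. The resolution of \cite{Idrissi} is $\Omega Y$ for a curved coalgebra $Y$ with $Y_0=V$, $\delta Y_1=S$ and underlying coalgebra $C$. Hence $Y\cong A^\ash$ by Corollary~\ref{cor:duality}.
\end{proof}

\section{Beyond the Koszul hypothesis}\label{sec:beyond}

In this section, $\kk$ is a field of characteristic zero.

\subsection{Failure of the converse}

We take $\PP=u\Ass$, and identify $qA$ with the usual unital quadratic algebra $T(V)/(qS)$, which has the same underlying space.

Let $\Lambda=T(U)/(R)$ be a quadratic algebra, with $U$ finite-dimensional and of degree zero. Put $C_1=U$ and $C_n=\bigcap_{i+j=n-2}U^{\otimes i}\otimes R\otimes U^{\otimes j}$ for $n\ge2$. We present the free algebra $A=T(U)$ with redundant generators. Let $\tilde R$ be a copy of $R$ and $V=U\oplus\tilde R$. Let $\pi\colon T(V)\to T(U)$ be the algebra morphism that is the identity on $U$ and sends $\tilde r$ to $r$, and put
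\[
S=\ker\pi\cap(\kk\oplus V\oplus V^{\otimes2}).
\]
The elements $r-\tilde r$ generate $\ker\pi$, and $\pi$ is injective on $\kk\oplus V$. So this is a maximal QLC presentation of $A$. Everything is graded by \emph{length}, where $U$ has length $1$ and $\tilde R$ has length $2$.

\begin{proposition}\label{prop:redundant}
For this presentation of $A=T(U)$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $f\colon\Omega A^\ash\to A$ is a quasi-isomorphism;
\item if $\Lambda$ is not Koszul, then $qA$ is not Koszul;
\item if $\Tor_3^\Lambda(\kk,\kk)$ is concentrated in length $3$, then the PBW property holds.
\end{enumerate}
\end{proposition}

\begin{proof}
For $c\in C_{n+1}$ and $1\le i\le n$, let $c^{(i)}\in U^{\otimes(i-1)}\otimes\tilde R\otimes U^{\otimes(n-i)}$ be the element with $\pi(c^{(i)})=c$. Sorting $S$ by length, we find
\[
S=\{r-\tilde r\mid r\in R\}\oplus S',\qquad qS=R\oplus S',\qquad S'=\{c^{(1)}-c^{(2)}\mid c\in C_3\}.
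\]
Let $X=A^\ash$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:milles}, $X_{n-1}$ is a suspension of
\[
D_n=\bigcap_{i+j=n-2}V^{\otimes i}\otimes qS\otimes V^{\otimes j}\qquad(D_1=V),
\]
and the coproduct is deconcatenation.

Let us compute $D_n$. Write $x\in D_n$ as $\sum_Px_P$, where $P\subset\{1,\dots,n\}$ is the set of positions occupied by $\tilde R$. The description of $qS$ has two consequences. First, $x_P=0$ if $P$ contains two consecutive integers. Second, $\pi(x_P)=-\pi(x_{P'})$ if $P'$ is obtained from $P$ by replacing an element $i<n$ by $i+1\notin P$. The map $\pi$ is injective on each summand. Moving one element of $P$ next to another, we see that $x_P=0$ when $|P|\ge2$. The terms with $|P|=1$ add up to $\sum_i(-1)^ic^{(i)}$ for some $c\in C_{n+1}$, and conversely every such sum lies in $D_n$. Finally $x_\emptyset$ is an arbitrary element of $C_n$. Therefore
\[
D_n\cong C_n\oplus C_{n+1},
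\]
where the summands have lengths $n$ and $n+1$.

(i) The curvature vanishes for length reasons. By \eqref{eq:axioms}, $\delta_1$ is a coderivation, so it is determined by the linear part $r\mapsto-\tilde r$ of the relations. On the summand $C_{n+1}\subset D_{n+1}$ it is given by $\delta_1c=\sum_{i=1}^n\pm c^{(i)}$. The terms lie in different summands of $V^{\otimes n}$, so this map is injective. By dimension, it is an isomorphism onto the part of $D_n$ of length $n+1$, for all $n\ge1$. On the other summand of $D_{n+1}$, the map $\delta_1$ vanishes for length reasons. Hence $U\to(X,\delta_1)$ is a quasi-isomorphism.

Filter $\Omega X=T(X)$ by the powers of the ideal $(X)$. This filtration is finite in each length, and the associated graded differential is $d_1$. By the K\"unneth formula, the inclusion $T(U)\to\Omega X$ is a quasi-isomorphism. Its composite with $f$ is the identity.

(ii) The complex $\Omega(qA^\ash)$ is graded by the number of letters from $\tilde R$. Its component of degree zero is the cobar construction of $\bigoplus_nC_n=\Lambda^\ash$. This has homology in positive syzygy degree when $\Lambda$ is not Koszul.

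(iii) Let $\mathfrak a=(R)\subset T(U)$. In length $\ell$, the products of exactly $k\le\ell$ elements of $V$ span the corresponding component of $\mathfrak a^{\ell-k}$. Hence $\gr A=\bigoplus_j\mathfrak a^j/\mathfrak a^{j+1}$. Graded one-sided ideals of $T(U)$ are free modules, so $\mathfrak a^j$ is the $j$-th tensor power of $\mathfrak a$ over $T(U)$. It follows that $\gr A$ is the tensor algebra $T_\Lambda(\mathfrak a/\mathfrak a^2)$.

On the other hand $qA=T_\Lambda(L)$, where $L$ is the quotient of $\Lambda\otimes\tilde R\otimes\Lambda$ by the subbimodule generated by $S'$. We must show that the surjection $L\to\mathfrak a/\mathfrak a^2$ is injective. The derivation $T(U)\to\Lambda\otimes U\otimes\Lambda$ extending $v\mapsto1\otimes v\otimes1$ kills $\mathfrak a^2$. The composite
\[
\Lambda\otimes\tilde R\otimes\Lambda\longrightarrow\mathfrak a/\mathfrak a^2\longrightarrow\Lambda\otimes U\otimes\Lambda
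\]
is the second differential in the minimal free resolution of the bimodule $\Lambda$. Its kernel is thus generated by a copy of $\Tor_3^\Lambda(\kk,\kk)$, which by assumption has length $3$. In length $3$, the component of this map in $U\otimes U\otimes U$ is $\pi$, so the kernel is contained in $S'$. Hence $L\to\mathfrak a/\mathfrak a^2$ is injective.
\end{proof}

We now need a non-Koszul algebra to which (iii) applies. Algebras whose resolution is linear for many steps but not for all were first found by Roos~\cite{Roos}. The following family is easy to check by hand.

\begin{lemma}\label{lem:example}
For $m\ge2$, let $\Lambda$ be generated by $x_1,\dots,x_m,e_1,\dots,e_m$, with relations
\[
x_ix_j=x_jx_i,\qquad x_ie_j=0,\qquad x_ie_i=x_je_j\qquad(i\ne j).
\]
Then $\Tor_i^\Lambda(\kk,\kk)$ is concentrated in length $i$, apart from a one-dimensional summand of $\Tor_{m+1}^\Lambda(\kk,\kk)$ in length $m+2$.
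\end{lemma}

\begin{proof}
Let $B=\kk[x_1,\dots,x_m]$ and $Z=\langle x_1,\dots,x_m\rangle$. Let $M=Z^*\oplus\kk$ be the $B$-module with $Z^*=\langle e_1,\dots,e_m\rangle$ in length $1$, with $\kk$ in length $2$, and with $x_ie_j=\delta_{ij}$. Since $m\ge2$, it is presented by the last two families of relations. Hence
\[
\Lambda=T_B(M\otimes B)=\bigoplus_{k\ge0}M^{\otimes k}\otimes B,
\]
which is a free right $B$-module. This description gives an exact sequence of left $\Lambda$-modules
\[
0\longrightarrow\Lambda\otimes_BM\longrightarrow\Lambda\otimes_B\kk\longrightarrow\kk\longrightarrow0 .
\]
The map $\Tor^B(\kk,\kk)\to\Tor^\Lambda(\kk,\kk)$ is injective, because $B$ is a retract of $\Lambda$. The long exact sequence therefore yields
\[
\Tor_i^\Lambda(\kk,\kk)\cong{\textstyle\bigwedge^i}Z\oplus\Tor_{i-1}^B(\kk,M).
\]
The last term is computed by the Koszul complex $\bigwedge Z\otimes M$. Its differential is the contraction $\bigwedge^jZ\otimes Z^*\to\bigwedge^{j-1}Z$, which is surjective for $1\le j\le m$. So $\Tor_j^B(\kk,M)$ has length $j+1$, apart from the summand $\bigwedge^mZ\otimes\kk$ of $\Tor^B_m(\kk,M)$, which has length $m+2$.
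\end{proof}

\begin{theorem}\label{thm:counter}
The free associative algebra $A$ on six generators has a maximal QLC presentation with the PBW property, for which $f$ is a quasi-isomorphism and $qA$ is not Koszul.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:redundant} to the algebra of Lemma~\ref{lem:example} with $m=3$. Its $\Tor_3$ has length $3$, and it is not Koszul because $\Tor_4$ is nonzero in length $5$.
\end{proof}

\subsection{The exact criterion}

Let $\PP$ be any filtered operad, $A$ any algebra with QLC relations, $X=A^\ash$ and $\Omega=\Omega X$. Give $\GG^{(p)}$ weight $p$ and $X_n$ weight $n$. The morphism $\gr f\colon\GG(X)\to\gr A$ is surjective. By adjoining generators to kill homology, one syzygy degree at a time, we extend it to a weight-graded resolution
\[
(\GG(X\oplus N),\bar d)\xrightarrow{\ \sim\ }\gr A,\qquad N=\bigoplus_{n\ge1}N_n .
\]
Under \eqref{eq:J}, this step only involves the graded algebras $qA$ and $\gr A$. One can take $N=0$ exactly when $f$ is a filtered quasi-isomorphism, that is, when $A$ is Koszul.

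Let $\U$ be the enveloping algebra of $A$. For a dg-algebra $B$ over $A$, let $\mathbb L(B)$ be its module of K\"ahler differentials with coefficients extended to $\U$. If $B=(\PP(Y),d)$, then $\mathbb L(B)=\U\otimes Y$ with the linearization of $d$ as differential. Recall that dg-algebras form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations~\cite{Hinich}. The functor $\mathbb L$ is left adjoint to the square-zero extension $M\mapsto A\ltimes M$, which preserves both classes. So $\mathbb L$ preserves quasi-isomorphisms between cofibrant algebras over $A$. Its value on a cofibrant resolution is the cotangent complex of $A$.

\begin{theorem}\label{thm:criterion}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The differential of $\Omega$ extends to $\Omega'=\PP(X\oplus N)$, with associated graded $\bar d$, in such a way that $\Omega'\to A$ is a cofibrant resolution.
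\item The morphism $f$ is a quasi-isomorphism if and only if the complex $\mathbb L(\Omega')/\mathbb L(\Omega)=\U\otimes N$ is acyclic. Equivalently, the Koszul complex $\U\otimes A^\ash$ maps quasi-isomorphically to the cotangent complex of $A$.
\end{enumerate}
\end{theorem}

Part (i) is a perturbation argument of a kind going back to Halperin--Stasheff~\cite{HS} (see also \cite{DT}). Part (ii) is an inhomogeneous counterpart of the criterion of Mill\`es~\cite{Milles}.

\begin{proof}
(i) Filter $\PP(X\oplus N)$ by the sum $W$ of the filtration level of the operation and the weights of the generators. This extends \eqref{eq:weight}. We augment all complexes by putting $A$ in syzygy degree $-1$, with $d=f$ in degree $0$.

Suppose that $d$ is defined on $\PP(X\oplus N_{\le n})$, with $n\ge0$, and lifts $\bar d$. The associated graded of this augmented complex is exact in degree $n-1$, since it agrees with the full graded resolution in degrees $\le n$. Let $y$ be a basis element of $N_{n+1}$ of weight $w$, and lift $\bar dy$ to $z\in W_w\PP(X\oplus N_{\le n})_n$. Then $dz$ is a cycle of degree $n-1$ lying in $W_{w-1}$. By Lemma~\ref{lem:filtered}, $dz=dz'$ for some $z'\in W_{w-1}$. Set $dy=z-z'$.

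This defines $d$ by induction. The augmented complex is exact because its associated graded is. Cofibrancy follows as in Theorem~\ref{thm:main}.

(ii) If $f$ is a quasi-isomorphism, then so is $\Omega\to\Omega'$. Both algebras are cofibrant, so $\U\otimes N$ is acyclic.

Otherwise, let $m\ge1$ be the least positive integer with $H_m(\Omega)\ne0$. Killing homology gives a cofibrant resolution $\Omega''=\PP(X\oplus N')$ of $A$ that contains $\Omega$, with $N'$ in syzygy degrees $\ge m+1$. Since $\Omega''$ is a resolution, the inclusion $\Omega\to\Omega''$ extends, generator by generator, to a morphism $\Omega'\to\Omega''$ over $A$ that preserves the syzygy degree. This is a quasi-isomorphism of cofibrant algebras, so it induces a quasi-isomorphism $\U\otimes N\to\U\otimes N'$.

Since $2(m+1)>m+2$, a monomial of syzygy degree at most $m+2$ contains at most one letter from $N'$. In these degrees, $\Omega''/\Omega$ is therefore $\U(\Omega)\otimes N'$, where $\U(\Omega)$ is the enveloping algebra of $\Omega$. As $H_0(\U(\Omega))=\U$, we obtain
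\[
H_m(\Omega)\cong H_{m+1}(\Omega''/\Omega)\cong\coker(\U\otimes N'_{m+2}\to\U\otimes N'_{m+1})=H_{m+1}(\U\otimes N').
\]
Hence $H_{m+1}(\U\otimes N)\ne0$.
\end{proof}

\begin{corollary}
Suppose that $A\ne0$ and that $N$ can be chosen with no two consecutive nonzero components $N_n$, $N_{n+1}$. Then $f$ is a quasi-isomorphism if and only if $A$ is Koszul.
\end{corollary}

\begin{proof}
The differential of $\U\otimes N$ vanishes, and $\U\ne0$ because $A$ is a nonzero $\U$-module. So this complex is acyclic only if $N=0$. The converse is Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:applications}

We still work over a field of characteristic zero. Let $A_D=\kk[x_1,\dots,x_D,\xi_1,\dots,\xi_D]$, with $|x_i|=0$ and $|\xi_i|=-1$, be the algebra of polynomial polyvector fields. It is a unital Gerstenhaber algebra, with $\{x_i,\xi_j\}=\delta_{ij}$. It is the case $n=2$ of the symplectic Poisson $n$-algebras of \cite{Idrissi}.

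\subsection{Unital gravity algebras}\label{sec:gravity}

The gravity operad $\Grav$ is the suboperad of the Gerstenhaber operad generated by the operations
\[
m_k(a_1,\dots,a_k)=\sum_{i<j}\pm\{a_i,a_j\}\,a_1\cdots\hat a_i\cdots\hat a_j\cdots a_k\qquad(k\ge2).
\]
It is quadratic and Koszul~\cite{Getzler94,Getzler95}. Inserting the unit gives $m_2\circ_iu=0$, and $m_k\circ_iu=m_{k-1}$ for $k\ge3$. So $\PP=\kk u\oplus\Grav$ is a unital version of $\Grav$ in the sense of Example~\ref{exa:unital}, and Corollary~\ref{cor:unital} applies to it.

Let us check that the term $\rho_E$ of \eqref{eq:axioms} is needed here. Take $A=A_3$, let $V$ be spanned by the non-constant monomials, and let $S=\ker(F_1\PP(V)\to A)$. This is a maximal QLC presentation with $qS=E(V)$. The underlying coalgebra of $A^\ash$ is $\Grav^\ash(V)$, and $A$ is Koszul because $\Grav$ is. Evaluate the relation
\[
\sum_{\substack{i<j\\ \{i,j,k\}=\{1,2,3\}}}\pm\,m_3(m_2(a_i,a_j),a_k,b)=m_2(m_3(a_1,a_2,a_3),b)
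\]
on $(a_1,a_2,a_3,b)=(x_1,\xi_1,x_2,x_3)$. By Proposition~\ref{prop:key}, it defines an element $y\in A^\ash_2$. Of the four inner operations, only $m_2(x_1,\xi_1)$ has a value in $A$ with nonzero constant term. Hence
\[
\rho_E(y)=\pm m_3(u,x_2,x_3)=\pm m_2(x_2,x_3),
\]
which is a nonzero element of $E(V)$. So the predifferential of $A^\ash$ is not a coderivation.

\subsection{Symplectic Batalin--Vilkovisky algebras}

The operad $\BV$ is generated by a product, a bracket and a unary operation $\Delta$. One of its relations expresses the bracket through $\Delta$ and the product, and is not homogeneous. Let $u\BV=\kk u\oplus\BV$, where $u$ is a unit for the product and is killed by $\Delta$ and by the bracket. We filter it as in Example~\ref{exa:generators}, with $K=\kk u$. The operator $\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}$ makes $A_D$ a $u\BV$-algebra.

Let $\LL$ be the quadratic operad generated by the bracket and $\Delta$, subject to the Jacobi identity, the relation $\Delta^2=0$, and the relation saying that $\Delta$ is a derivation of the bracket. Let $\Lie_2$ be the operad of Lie algebras with a bracket of degree one. By \cite[Section~1]{GCTV},
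\[
\gr\BV\cong\Com\circ\Lie_2\circ\kk[\Delta]/(\Delta^2).
\]
It follows that $\LL\cong\Lie_2\circ\kk[\Delta]/(\Delta^2)$ is a suboperad of $\BV$ and that $\gr\BV\cong\Com\circ\LL$. So $\LL$ is obtained from two Koszul operads by a distributive law. By \cite[Section~8]{Vallette}, it is Koszul, with $\LL^\ash\cong\kk[t]\circ\Lie_2^\ash$ and $|t|=2$.

Let $V=\langle x_i,\xi_i\rangle$, and let $\omega(v,w)\in\kk$ be the bracket of $v,w\in V$ in $A_D$. Put
\[
Y=\LL^\ash(V)\cong\kk[t]\otimes\Sigma^{-2}\bar S^c(\Sigma^2V),
\]
where $\bar S^c$ is the cofree conilpotent cocommutative coalgebra without counit. Let $\delta_2\colon Y\to\LL(Y)$ be the differential of the Koszul complex $\LL\circ_\kappa\LL^\ash(V)$. Define $\delta_0\colon Y\to\kk u$ on $Y_1$ by
\[
\delta_0(\Sigma\{v,w\})=-\omega(v,w)u,\qquad\delta_0(\Sigma\Delta v)=0,
\]
and by zero in the other syzygy degrees.

\begin{proposition}
The $u\BV$-algebra $A_D$, presented by the relations $\{v,w\}=\omega(v,w)u$ and $\Delta v=0$, is Koszul, with Koszul dual $(Y,\delta_0+\delta_2)$. In particular, $(u\BV(Y),d_0+d_2)\to A_D$ is a cofibrant resolution.
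\end{proposition}

\begin{proof}
We have $d_2\delta_2=0$ in $\LL(Y)$. We also have $d_0\delta_2=0$, because the generators of $\LL$ kill $u$. So $Y$ is a curved coalgebra, and
\[
\Omega(\gr Y)=\kk u\oplus\Com\bigl(\LL\circ_\kappa\LL^\ash(V)\bigr).
\]
Since $\LL$ is Koszul, the homology of this complex is $\kk u\oplus\Com(V)$, in syzygy degree zero. By Corollary~\ref{cor:duality}, $Y$ is the Koszul dual of the algebra $A'$ defined by the given relations, and $A'$ is Koszul.

By Theorem~\ref{thm:main}, $\gr A'\cong\kk u\oplus\Com(V)$. So the morphism of unital commutative algebras $\kk[x_i,\xi_i]\to A'$ is surjective. Its composite with the canonical morphism $A'\to A_D$ is the identity, hence $A'\cong A_D$.
\end{proof}

\end{document}
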